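# The 9-strand braid group is CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the orthoscheme complex of the noncrossing partition lattice $NC_n$ is CAT(0) for $n\le 9$. Hence the braid groups on at most nine strands are CAT(0). This was previously known for at most seven strands. The proof is a double count along a hypothetical short closed geodesic, and it uses no computer calculation.

## 1. Introduction

A group is *CAT(0)* if it acts properly and cocompactly by isometries on a CAT(0) space. Charney [C] asked whether the braid groups $\mathrm{Br}_n$ are CAT(0).

Let $|NC_n|$ be the orthoscheme complex of the lattice of noncrossing partitions of $n$ points. Let $\Sigma_n$ be its diagonal link, that is, the link of the edge joining the minimum to the maximum. Brady and McCammond proved the following reduction [BM, Lemma 5.8, Theorem 5.10, Proposition 8.3]:

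> If $\Sigma_m$ is CAT(1) for $3\le m\le n$, then $|NC_n|$ is CAT(0) and $\mathrm{Br}_n$ is a CAT(0) group.

They conjectured that $|NC_n|$ is always CAT(0), and proved it for $n\le5$. Haettel, Kielak and Schwer [HKS] proved it for $n=6$, and Jeong [J] for $n=7$. To my knowledge, Jeong's theorem is the best previous result. See [P, §2.4] for a recent account of the conjecture.

**Theorem.** *For $3\le n\le 9$, the link $\Sigma_n$ is CAT(1). Consequently $|NC_n|$ is CAT(0) and $\mathrm{Br}_n$ is a CAT(0) group for every $n\le9$.*

The cases $n=8$ and $n=9$ are new. The conjecture for $n\ge10$ is not settled here.

**Method.** The proofs in [HKS] and [J] compare a point where a short closed geodesic turns with the opposite point of the geodesic. In this paper that comparison becomes Lemma 4.5, which rules out turning only for $n\le7$.

The main new ingredient is Proposition 6.1: a shortest closed geodesic must pass through at least $n-4$ singularities of specified kinds in every interval of length greater than $\pi$. This forces at least $n$ such singularities in total. For $n\le9$, convexity allows at most $n$, and the case of equality leads to a contradiction.

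We use the embedding of $\Sigma_n$ in a building from [BM], the universal vertices of [HKS], and McCammond's description of $\Sigma_n$ by polygon dissections [Mc]. Lemma 3.1 is a variant of Bowditch's results on shrinkable loops [Bo]. The rotation in Lemma 4.2 follows an idea of Gromov and Moussong [Mo].

## 2. The dissection model

Put $N=n-1$. Let $\Pi$ be a convex polygon with vertices $0,1,\dots,2n-1$ in counterclockwise order. A *diagonal* always means a segment joining two non-adjacent vertices of opposite parity. Each vertex lies on $n-2$ diagonals.

A *dissection* is a set of pairwise noncrossing diagonals. It cuts $\Pi$ into *cells*, whose vertices alternate in parity. A cell $C$ with $|C|$ vertices has *mass* $m(C)=|C|/2-1$, and the masses add up to $N$. A vertex is *free* if it lies on no diagonal of the dissection.

A side of a cell, or of $\Pi$, is *positive* if it runs counterclockwise from an even vertex to an odd one. Otherwise it is *negative*. A diagonal of a dissection is a positive side of one cell, its *lower* cell, and a negative side of another, its *upper* cell.

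A point of the space $X(\Pi)$ is a dissection together with a real *height* $h_C$ for each cell, such that every diagonal $e$ of the dissection has positive *jump*
$$\delta_e=h_{\text{upper}}-h_{\text{lower}}.$$
When a jump becomes zero, we erase the diagonal. The metrics $\sum_C m(C)\,dh_C^2$ make $X(\Pi)$ a piecewise Euclidean complex. Put
$$\operatorname{tr}x=\sum_C m(C)h_C,\qquad |x|^2=\sum_C m(C)h_C^2,\qquad \Sigma(\Pi)=\{x:\operatorname{tr}x=0,\ |x|=1\}.$$
Then $X(\Pi)=\mathbb R\times\operatorname{Cone}\Sigma(\Pi)$, where $\Sigma(\Pi)$ carries its length metric.

**Lemma 2.1** (compare [Mc, Theorem A]). *$\Sigma(\Pi)$ is isometric to $\Sigma_n$.*

*Proof.* Regard $NC_n$ as the lattice of noncrossing partitions of the set $S$ of the $n$ positive sides of $\Pi$.

Given $x\in X(\Pi)$ and $h\in\mathbb R$, glue the cells of height at least $h$ along their common diagonals. Every positive side of a resulting polygon belongs to $S$, since crossing a positive side of a cell increases the height. These polygons are therefore the convex hulls of the non-singleton blocks of a noncrossing partition $x(h)$. Its rank is the total mass of the cells of height at least $h$.

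Conversely, take a decreasing left-continuous family of noncrossing partitions running from the maximum to the minimum. The hulls of their non-singleton blocks cut out a dissection. Give each cell the largest height at which it is covered. This inverts the first construction.

The families supported on a given maximal chain are parametrised by the heights $h_1\ge\dots\ge h_N$ at which the rank changes, and the metric on them is $\sum dh_i^2$. So the points with all heights in $[0,1]$ form the orthoscheme complex, the constant height functions form its diagonal edge, and $\Sigma(\Pi)$ is the link of that edge. ∎

A point near $x$ is obtained by subdividing the cells of $x$ independently and changing the heights slightly. Thus
$$\text{near }x,\ \ X(\Pi)\text{ is isometric to }\prod_{C\text{ a cell of }x}X(C).\tag{1}$$

### Small polygons

For a quadrilateral, $X(C)=\mathbb R$. For a hexagon, $\Sigma(C)$ consists of three points, and $X(C)$ is the product of $\mathbb R$ with a tripod.

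For an octagon with vertices $0,\dots,7$, the space $\Sigma(C)=\Sigma_4$ is a graph whose vertices are the eight diagonals. It has two kinds of edges.

- Two diagonals with a common endpoint order the three heights linearly. They span a *short edge*, of length $\pi/3$. The short edges form the cycle
$$03,\ 36,\ 16,\ 14,\ 47,\ 27,\ 25,\ 05.$$
- Two disjoint diagonals make the middle cell highest or lowest. They span a *long edge*, of length $2\pi/3$. The four long edges join opposite vertices of the cycle.

This graph has girth $2\pi$, so the Theorem holds for $n\le4$.

Any two edges of the graph lie on a common embedded circle of length $2\pi$, except for the pair $\{03,47\},\{16,25\}$ and its rotation $\{14,05\},\{27,36\}$. We record the facts we need, all read off from the graph.

**Lemma 2.2.**

1. *Two points of $\Sigma_4$ at distance at least $\pi$ are either interior points of an exceptional pair of long edges, or antipodal on an embedded circle of length $2\pi$.*
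2. *The points at distance at least $\pi$ from $16$ are $27$, $05$ and the midpoint of $\{03,47\}$.*
3. *The vertices $16$ and $27$ are joined by three internally disjoint paths of length $\pi$: through $36$, through $25$, and through $14$ and $47$.* ∎

For a hexagon $C$, a *flat* of $X(C)$ is the product of $\mathbb R$ with two legs of the tripod. For an octagon, it is the product of $\mathbb R$ with the cone over an embedded circle of length $2\pi$. In the second case the flat consists of six chambers $h_1\ge h_2\ge h_3$, glued cyclically.

In both cases a flat is a copy of $\mathbb R^{m(C)}$. The coordinates of a point are the heights of its cells, repeated according to mass.

## 3. Systoles

Suppose from now on that $n\ge5$ is minimal such that $\Sigma=\Sigma_n$ is not CAT(1). By (1), $X=X(\Pi)$ is locally CAT(0) away from the constant height functions. So the compact connected complex $\Sigma$ is locally CAT(1). Write $d$ for its metric.

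We use two standard facts.

- There is $\ell<2\pi$ such that points at distance less than $\ell/2$ are joined by a unique geodesic, and such that there is an isometric embedding $\mathbb R/\ell\mathbb Z\to\Sigma$ [BH, II.4.16]. We call any such embedding a *systole*.
- (Alexandrov's patchwork [BH, II.4.9].) Suppose a geodesic triangle in $\Sigma$ has perimeter less than $2\pi$, and one vertex is joined to the opposite side by a continuous family of geodesics. Then its angles are at most those of its spherical comparison triangle.

Unique geodesics in a compact space vary continuously with their endpoints. Hence all triangles in $\Sigma$ of perimeter less than $\ell$ satisfy the CAT(1) inequality.

**Lemma 3.1.** *In the space of $1$-Lipschitz maps $\mathbb R/\ell\mathbb Z\to\Sigma$ with the uniform topology, the systoles form an open and closed subset.*

*Proof.* The set of systoles is clearly closed. We show that its complement is the set of loops contained in some closed ball of radius $\ell/4$. That set is closed by compactness.

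A loop that is not a systole has opposite points $p,q$ with $d(p,q)<\ell/2$. Let $o$ be the midpoint of $[p,q]$. For $z$ on the loop, the distances $a=d(p,z)$ and $b=d(q,z)$ satisfy $a+b\le\ell/2$. Comparison gives
$$\cos d(o,z)\ge\frac{\cos a+\cos b}{2\cos (d(p,q)/2)}\ge\cos\frac{a+b}2\ge\cos\frac\ell4 .$$

Conversely, suppose a systole lies in the closed ball of radius $\ell/4$ about $o$. Opposite points are $\ell/2$ apart, so every point of the systole is at distance exactly $\ell/4$ from $o$. Since $\ell/4<\pi/2$, comparison shows that the midpoint of a short subarc is strictly closer to $o$. This is a contradiction. ∎

Fix a systole $\gamma$. It is a finite concatenation of spherical segments, each lying in one simplex.

## 4. Convexity along a systole

Let $V=\{z\in\mathbb R^S:\sum z_i=0\}$. For a partition $P$, let $U_P\subset V$ consist of the vectors whose sum over each block is zero. The map $P\mapsto U_P$ embeds $\Sigma$ as a subcomplex of the spherical building $B$ of $V$, which is CAT(1) [BM, HKS].

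Let $I\subset S$ be a set of cyclically consecutive elements with $2\le|I|\le n-1$. Let $v_I\in\Sigma$ correspond to the partition whose only non-singleton block is $I$. We need the following result [HKS, Lemma 4.7 and its proof]:

> For each $x\in\Sigma$, some apartment of $B$ contained in $\Sigma$ contains both $v_I$ and $x$.

Hence $d(v_I,x)=d_B(v_I,x)$. In particular, geodesics of $\Sigma$ that start at $v_I$ and have length less than $\pi$ are geodesics of $B$. They are therefore unique and vary continuously.

Let $H_I(x)$ be the sum, with multiplicity, of the heights at which the rank of the restricted partition $x(h)|_I$ changes. In a common apartment, the subspace corresponding to $v_I$ is spanned by $r=|I|-1$ basis vectors, and $H_I(x)$ is the sum of the corresponding coordinates of $x$. So $H_I$ is linear on the cone over each chamber, and
$$H_I(x)=\sqrt{r(N-r)/N}\;\cos d(v_I,x)\qquad(x\in\Sigma).\tag{2}$$

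Thus $H_I\circ\gamma$ is piecewise of the form $a\cos t+b\sin t$. A *kink* is a time at which its derivative jumps.

**Lemma 4.1.** *At every kink of $H_I\circ\gamma$, the derivative jumps down.*

*Proof.* Put $f(t)=\cos d(v_I,\gamma(t))$. It suffices to show that
$$f(t+\varepsilon)+f(t-\varepsilon)\le2f(t)\cos\varepsilon$$
for small $\varepsilon$. If $f(t)=\pm1$, this follows from the triangle inequality. Otherwise apply the patchwork to the two triangles $v_I,\gamma(t),\gamma(t\pm\varepsilon)$. Their comparison angles at $\gamma(t)$ add up to at least $\pi$, and the spherical law of cosines gives the inequality. ∎

**Lemma 4.2.** *Suppose $H_I\circ\gamma$ has no kink in $(a,a+\pi)$, and $\ell\geq\pi$. Then there is $t_I\in[a,a+\pi]$ such that*
$$d(v_I,\gamma(t))=\pi-|t-t_I|\quad\text{on }[a,a+\pi].$$

*Proof.* No systole passes through $v_I$, because its two halves would be distinct geodesics from $v_I$ of length $\ell/2<\pi$ with the same endpoint.

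On $[a,a+\pi]$, the function $\cos d(v_I,\gamma(t))$ is a sinusoid of amplitude at most $1$. It never takes the value $1$, so if the amplitude equals $1$ we are done.

Suppose the amplitude is less than $1$. Choose a half great circle $\bar\gamma:[a,a+\pi]\to S^2$ and a point $\bar v\in S^2$ with $d(\bar v,\bar\gamma(t))=d(v_I,\gamma(t))$. The segments $[\bar v,\bar\gamma(t)]$ fill a lune. Map each of them isometrically onto $[v_I,\gamma(t)]\subset\Sigma$. By the CAT(1) inequality in $B$, this map does not increase lengths of curves.

Rotate $\bar\gamma$ about its endpoints, through the lune, until it passes through $\bar v$. The images of these half circles, completed by the rest of $\gamma$, form a continuous family of $1$-Lipschitz loops. By Lemma 3.1 the last one is a systole. It passes through $v_I$, a contradiction. ∎

An *odd arc* is a set $A$ of consecutive vertices of $\Pi$ with $|A|$ odd and $3\le |A|\le2n-3$. Its two ends have the same parity. A diagonal *violates* $A$ if it has exactly one endpoint in $A$, and that endpoint has parity opposite to the ends of $A$.

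Let $\phi_A(x)\ge0$ be the sum of the jumps of the diagonals of $x$ that violate $A$. Put
$$Z_A=\{t\in\mathbb R/\ell\mathbb Z:\phi_A(\gamma(t))=0\}.$$

**Lemma 4.3.** *We have $\ell>\pi$. Each $Z_A$ is empty or a closed interval, possibly a point, of length at most $\ell-\pi$. If $|A|\ne n$, its length is strictly less than $\ell-\pi$.*

*Proof.* Let $I$ and $J$ be the sets of positive sides meeting $A$ and its complement, respectively. Exactly one of the two sides of $\Pi$ joining $A$ to its complement is positive; call it $i$. Then $I\cap J=\{i\}$, $|I|=(|A|+1)/2$ and $|I|+|J|=n+1$.

For a noncrossing partition $P$, the number
$$\operatorname{rk}P-\operatorname{rk}P|_I-\operatorname{rk}P|_J$$
counts the blocks that meet both $I$ and $J$ and do not contain $i$. The hull of each such block has exactly one boundary diagonal violating $A$. The hulls of the other blocks have none. Taking $P=x(h)$ and integrating over $h$ gives
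$$\phi_A=\operatorname{tr}-H_I-H_J .$$
So $g=\phi_A\circ\gamma$ is piecewise sinusoidal. By Lemma 4.1 its derivative only jumps up, and it does so at every kink of $H_I\circ\gamma$ or $H_J\circ\gamma$.

*The function $g$ is not identically zero.* Otherwise $H_I\circ\gamma$ is a sinusoid with period $\ell<2\pi$, so it vanishes. By (2), $\gamma$ stays at distance $\pi/2$ from $v_I$. Contracting it radially to $v_I$ does not increase lengths, by the CAT(1) inequality in $B$. This contradicts Lemma 3.1.

Now suppose $Z_A\ne\emptyset$, and let $(a,a+L)$ be a component of its complement. Put $\psi(t)=\sin(\pi(t-a)/L)$. Integration by parts gives
$$0\le\sum_{a<t<a+L}\big(g'(t^+)-g'(t^-)\big)\psi(t)=\Big(1-\frac{\pi^2}{L^2}\Big)\int_a^{a+L}g\psi .$$
Hence $L\ge\pi$. Since $\ell<2\pi$, there is only one component.

Suppose $L=\pi$ and $|A|\ne n$. Then neither $H_I\circ\gamma$ nor $H_J\circ\gamma$ has a kink in $(a,a+\pi)$, so Lemma 4.2 gives times $t_I$ and $t_J$. The points $\gamma(t_I)$ and $\gamma(t_J)$ are opposite in $B$ to $v_I$ and $v_J$. As $|I|\ne|J|$, they are vertices of different ranks, so $t_I\ne t_J$.

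The formula in Lemma 4.2 shows that $\gamma|_{[a,a+\pi]}$ is a geodesic of $B$ on each side of $t_I$, and also on each side of $t_J$. It is therefore a local geodesic of $B$ of length $\pi$, hence a geodesic of $B$. But its endpoints are joined by the rest of $\gamma$, which has length $\ell-\pi<\pi$. This contradiction shows that $L>\pi$ when $|A|\neq n$.

Finally, every dissection has a free vertex $k$. So $Z_A\neq\emptyset$ for some $A=\{k-1,k,k+1\}$. Since $n\ne3$, we get $\ell>\pi$. ∎

Note that $\ell-\pi<\ell/2$. For non-adjacent vertices $a,b$ of $\Pi$, let $Z_{ab}$ be the set of times $t$ at which they lie in a common cell of $\gamma(t)$.

**Corollary 4.4.** *Each $Z_{ab}$ is empty or a closed interval of length at most $\ell-\pi$. If $a$ and $b$ have the same parity, the complement of $Z_{ab}$ contains an open interval of length greater than $\pi$.*

*Proof.* The vertices $a,b$ share a cell exactly when no diagonal of the dissection separates them.

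If their parities differ, a diagonal separates them exactly when it violates one of the odd arcs $[a+1,b]$ and $[a,b-1]$.

If their parities agree, the same holds for the arcs $[a,b]$ and $[b,a]$, where an arc with $2n-1$ vertices is omitted. These two arcs have $2n+2$ vertices in total. So at least one of them is an odd arc of size different from $n$.

In either case $Z_{ab}$ is an intersection of one or two sets $Z_A$. Each is shorter than $\ell/2$, so the intersection is connected. ∎

**Lemma 4.5.** *Every cell of $\gamma(t)$ has at most $n$ vertices.*

*Proof.* Put $x=\gamma(t)$ and $y=\gamma(t+\ell/2)$. No set $Z_A$ or $Z_{ab}$ contains both times. Let $O$ be the vertex set of a cell of $x$. Let $\Gamma$ be the graph formed by the sides of $\Pi$ and the diagonals of $y$.

*Every $k\in O$ has a $\Gamma$-neighbour outside $O$.* This is clear unless both $k-1$ and $k+1$ lie in $O$. In that case they share no cell of $y$, so $y$ has a diagonal $kj$. Then $k$ and $j$ share a cell of $y$, so $j\notin O$.

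*No $b\notin O$ has two $\Gamma$-neighbours $a,a'\in O$.* Such neighbours would have the same parity. Let $A$ be the arc with ends $a,a'$ that avoids $b$. The vertices of $O$ alternate in parity, so the complement of $A$ contains a vertex of $O$ as well as $b$. Hence $A$ is an odd arc.

We have $\phi_A(x)=0$, because $a$ and $a'$ share a cell of $x$. A diagonal violating $A$ starts strictly between $a$ and $a'$, at a vertex with the parity of $b$. It cannot end at $b$, so it crosses $ab$ or $a'b$. Hence $\phi_A(y)=0$ as well, a contradiction.

The two claims give an injection from $O$ into its complement. ∎

## 5. Events

Assume from now on that $n\le9$. By Lemma 4.5, every cell along $\gamma$ is a quadrilateral, a hexagon or an octagon.

For any time $t$, the curve
$$c(\tau)=\sqrt{1+\tau^2}\;\gamma(t+\arctan\tau),\qquad\tau\in\mathbb R,\tag{3}$$
is a unit-speed local geodesic of $X$. Let $C$ be a cell of $\gamma(t)$. By (1), near $\tau=0$ the component of $c$ in $X(C)=\mathbb R\times\operatorname{Cone}\Sigma(C)$ is a geodesic of constant speed. There are two possibilities.

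- Its cone component is constant. Then $C$ remains a cell near time $t$.
- Its cone component passes through the apex, arriving along a ray $\xi_-$ and leaving along a ray $\xi_+$. Here $\xi_\pm\in\Sigma(C)$ are at distance at least $\pi$. We then call $(t,C)$ an *event*.

There are finitely many events, and the dissection changes only at events. Events in different cells may be simultaneous.

Let $k$ be a vertex of the cell $C$ of an event. Its *weight* at that event is the number of diagonals of $C$ at $k$ that cross a diagonal of $\xi_-$, plus the number that cross a diagonal of $\xi_+$.

**Lemma 5.1.** *The weights of a vertex $k$, summed over all events, total at most $2(n-2)\le14$.*

*Proof.* If a diagonal $kj$ of $C$ crosses $\xi_-$, then $t$ is the first point of the interval $Z_{kj}$. If it crosses $\xi_+$, then $t$ is the last point. At that time $kj$ runs through the interior of only one cell. So each of the $n-2$ diagonals at $k$ is counted at most twice. ∎

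By Lemma 2.2, the following table lists all events, up to a dihedral relabelling of the vertices of $C$ by $0,1,2,\dots$.

| Event | Cell | Diagonals before → after | Weights of $0,1,2,\dots$ |
|---|---|---|---|
| flip | hexagon | $14\to03$ | $1,1,2,1,1,2$ |
| bend | octagon | $\{03,47\}\to\{16,25\}$ | $3,3,3,3,3,3,3,3$ |
| birth | octagon | $\{03,47\}\to16$ | $3,2,3,2,2,3,2,3$ |
| death | octagon | $16\to\{03,47\}$ | $3,2,3,2,2,3,2,3$ |
| slide | octagon | $16\to27$ | $4,2,1,2,2,2,1,2$ |
| triple crossing | octagon | two → two, not a bend | sum equal to $24$ |

To check the octagon weights, note that a dissection with two diagonals crosses all six other diagonals. It therefore contributes $2$ minus its number of diagonals at $k$. The single diagonal $16$ contributes $2,0,1,1,1,1,0,2$.

By Lemma 2.2(1), **at every event other than a bend, the component of $c$ in $X(C)$ is locally a straight line in a flat.**

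No cell persists around the whole circle, by Corollary 4.4. If a cell persists on a maximal open time interval, then at each end of the interval it is properly contained in the cell of an event. So octagons occur only at events.

Call a hexagon *lasting* if it is a cell on an open time interval. A lasting hexagon begins at a birth or a slide, and ends at a death or a slide. In particular there are equally many births and deaths. Slides link the lasting hexagons into *chains*.

We call bends and births *marked events*.

## 6. A lower bound for marked events

**Proposition 6.1.** *Every open time interval of length greater than $\pi$ contains at least $n-4$ marked events.*

*Proof.* Suppose not. Choose a subinterval $[t-\pi/2,t+\pi/2]$ with no event at either endpoint, and let $c:\mathbb R\to X$ be the curve (3). It meets at most $n-5=N-4$ marked events. We will displace $c$ parallel to itself and obtain a systole with a corner.

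**Step 1: strands.** Between events, the heights of the cells of $c(\tau)$ are affine functions of $\tau$. Counting the height of a hexagon twice, we get $N$ affine functions, which we call *strands*.

At each event other than a bend, choose a flat containing the relevant component of $c$. The strands involved are its coordinates in that flat, so they continue unchanged through the event.

At a bend, three strands end and three begin. Their six graphs pass through one point of the $(\tau,h)$-plane, and the incoming slopes are not all equal. The component of $c$ in $X(C)$ has affine $\mathbb R$-coordinate and constant speed. So the incoming and outgoing slopes have the same sum and the same sum of squares. Consequently:

$(*)$ The three incoming and the three outgoing affine functions have the same sum and the same sum of squares.

Next consider a chain of hexagons that is already present for $\tau\ll0$. We choose a flat for each of its hexagons, compatibly with the flats at the events of the chain. Compatibility means the following. Near a point with a single diagonal, a flat of an octagon is the product of $\mathbb R$ with a flat of the hexagon, and this must be the chosen flat of the hexagon.

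To arrange this, work backwards from the last event of the chain met by $c$; if there is none, choose any flat. At a slide, Lemma 2.2(3) shows that each flat of the outgoing hexagon extends to a flat of the octagon containing the component of $c$. This determines a flat of the incoming hexagon.

**Step 2: displacements.** Write the $N$ strands for $\tau\ll0$ as $p+\tau q$, with $p,q\in\mathbb R^N$. Given $D\in\mathbb R^N$, assign its coordinates to these strands as their *displacements*. Proceed forwards in time, imposing one linear condition on $D$ at each marked event.

- At a birth, require the two strands of the new hexagon to have equal displacements.
- At a bend with incoming slopes $s_1,s_2,s_3$, require the incoming displacements to be $\beta-\alpha s_i$ for some $\alpha,\beta$. Since the slopes are not all equal, this is one linear condition, and it determines $\alpha$ and $\beta$ linearly. Give an outgoing strand of slope $s$ the displacement $\beta-\alpha s$.

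The solutions form a subspace of dimension at least $4$. Choose a unit solution $D$ orthogonal to $p$, $q$ and $(1,\dots,1)$.

**Step 3: the displaced curve.** For small $\varepsilon>0$, add to each strand $\varepsilon$ times its displacement. The new strands are the heights of a curve $c_\varepsilon$ in $X$, defined factor by factor in (1) as follows.

- On a quadrilateral, or on a hexagon whose chain is born along $c$, change the height of the cell.
- On any other lasting hexagon, and near an event that is not a bend, translate within the chosen flat.
- Near a bend, replace the component $c_C(\tau)$ by $c_C(\tau-\varepsilon\alpha)$ and raise all its heights by $\varepsilon\beta$.

By Steps 1 and 2, these definitions agree on overlaps. The jumps between the factors stay positive for small $\varepsilon$. On bounded time intervals this follows from compactness. On the two unbounded intervals the jumps of $c$ tend to infinity, because there is no event at $t\pm\pi/2$.

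The curve $c_\varepsilon$ has unit speed and stays within $O(\varepsilon)$ of $c$. For $\tau\ll0$, the choice of $D$ gives
$$\operatorname{tr}c_\varepsilon(\tau)=0,\qquad |c_\varepsilon(\tau)|^2=\tau^2+1+\varepsilon^2 .\tag{4}$$
Property $(*)$ still holds at each translated bend. So (4) holds for all $\tau$.

**Step 4: the contradiction.** For $|\theta|<\pi/2$, put
$$\gamma_\varepsilon(t+\theta)=\frac{c_\varepsilon(\tau)}{|c_\varepsilon(\tau)|},\qquad\text{where }\tau=\sqrt{1+\varepsilon^2}\,\tan\theta .$$
By (4), this is a unit-speed path in $\Sigma$ from $\gamma(t-\pi/2)$ to $\gamma(t+\pi/2)$. Complete it by the rest of $\gamma$. The resulting $1$-Lipschitz loops converge uniformly to $\gamma$ as $\varepsilon\to0$. By Lemma 3.1, they are systoles for small $\varepsilon$.

Near $\theta=-\pi/2$, the loop $\gamma_\varepsilon$ lies in the Euclidean chart given by the initial strands. On the two sides of that time it equals, respectively,
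$$p\cos\theta+q\sin\theta\qquad\text{and}\qquad\frac{p+\varepsilon D}{\sqrt{1+\varepsilon^2}}\cos\theta+q\sin\theta .$$
So it has a corner inside a piece of round sphere contained in $\Sigma$, and it is not a local geodesic. This is a contradiction. ∎

## 7. Proof of the Theorem

Let $M$ be the total number of marked events on $\gamma$.

**Step 1: $M\ge n$.** A vertex $k$ is free exactly at the times in $Z_{k-1,k+1}$. By Corollary 4.4 and Proposition 6.1, each of the $2n$ vertices is non-free at the times of at least $n-4$ marked events.

At the time of a marked event, one cell has mass $3$. So the dissection has at most $n-4$ diagonals, and at most $2(n-4)$ vertices are non-free. Counting pairs (vertex, marked event) gives
$$2n(n-4)\le 2(n-4)M .$$
Thus $M\ge n$. If equality holds, then at the time of each marked event all the other cells are quadrilaterals. In that case no two marked events are simultaneous.

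**Step 2: $M=n$, and only bends and flips occur.** By Lemma 5.1, each vertex has weight at least $3$ in at most four events. So there are at most $8n$ pairs (vertex, event) of weight at least $3$.

By the table, a bend gives eight such pairs. A birth or a death gives four, and a slide or a triple crossing gives at least one. Births and deaths are equal in number, so
$$8M+\#\{\text{slides and triple crossings}\}\le 8n .$$
With Step 1, this shows that $M=n$ and that there are no slides or triple crossings. It also shows that every vertex has weight $3$ in exactly four events. Lemma 5.1 now gives $n\ge8$, and:

$(**)$ The remaining weights of each vertex total at most $2$.

A lasting hexagon would now run directly from a birth to a death. Four of its six vertices have weight $2$ at the birth, and four have weight $2$ at the death. Some vertex would have both, contradicting $(**)$.

So the only events are flips and $n$ bends, and the bends occur at distinct times. Number the bends in cyclic order by $\mathbb Z/n\mathbb Z$. Between events, the dissection consists of $n-1$ quadrilaterals.

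**Step 3: tracks.** At a flip $14\to03$, say that the quadrilateral $1234$ *continues* as $0123$, and that $4501$ continues as $3450$. The first keeps the opposite corners $1,3$, and the second keeps $4,0$.

Each outgoing quadrilateral of a flip contains a vertex of weight $2$. By $(**)$, that vertex belongs to no other flip. So the quadrilateral ends at a bend.

The quadrilaterals are therefore organised into *tracks*. Each track runs from a bend to a bend and passes through at most one flip. Three tracks start at each bend.

Each track has two opposite corners $a,a'$ that persist along it. They have the same parity, and they share a cell throughout the closed time interval $T$ of the track. Thus $T\subset Z_{aa'}$, and in particular $T$ is shorter than $\ell/2$.

By Corollary 4.4 and Proposition 6.1, at least $n-4$ of the $n$ bends occur outside $T$. So $T$ contains at most four bend times, including its endpoints. Hence a track starting at bend $i$ ends at bend $i+1$, $i+2$ or $i+3$.

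**Step 4: two tracks cannot share both ends.** Suppose two tracks have the same time interval $T$. Their initial quadrilaterals lie on opposite sides of a diagonal $e$ created at the initial bend.

The endpoints of $e$ have different parities. So each of the two tracks has a persistent corner that is not on $e$. Call these corners $b$ and $b'$. They lie in a common octagon at each end of $T$, so $Z_{bb'}$ contains both ends of $T$.

Both $T$ and $Z_{bb'}$ are intervals shorter than $\ell/2$, so $T\subset Z_{bb'}$. But $e$ separates $b$ from $b'$ just after the initial bend. This is a contradiction.

**Step 5: conclusion.** By Steps 3 and 4, exactly one track runs from bend $i$ to each of the bends $i+1$, $i+2$ and $i+3$. At any time without an event, the number of tracks in progress is therefore
$$1+2+3=6 .$$
This number is also the number of quadrilaterals, which is $n-1\ge7$.

This contradiction shows that $\Sigma_n$ is CAT(1) for all $n\le9$. The statements about $|NC_n|$ and $\mathrm{Br}_n$ follow from the reduction of Brady and McCammond quoted in §1. ∎
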